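# Online topological ordering with $n^{1.5}$ rank changes

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study how often ranks must change when a topological order of a directed acyclic graph with $n$ nodes is kept as a bijection onto $\{1,\dots,n\}$ under edge insertions. We give a randomized algorithm that makes $O(n^{1.5}\log^7 n)$ rank changes in expectation on every fixed insertion sequence, regardless of the number of edges. The previous best bound was $O(n^2)$. We also show that every deterministic algorithm can be forced to make $\Omega(n^{1.5})$ rank changes. Earlier lower bounds for unrestricted algorithms were within polylogarithmic factors of $n$. Our upper bound concerns rank changes only, as the algorithm takes exponential time.

## 1 Introduction

Let $G=(V,E)$ be a directed acyclic graph (DAG) with $n$ nodes. A topological order is a bijection $T:V\to[1..n]$ with $T(u)<T(v)$ for every edge $(u,v)$. We call $T(v)$ the *rank* of $v$. In the online problem, $G$ starts without edges, $m$ distinct edges arrive one by one without creating a cycle, and $T$ must be valid after each of them. The problem arises in incremental circuit evaluation [2], pointer analysis and compilation (see [1]).

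The *cost* of an insertion is the number of nodes whose rank it changes. Any algorithm that stores $T$ in an array pays this cost, however quickly it finds the new order.

Marchetti-Spaccamela et al. [13] maintain $T$ in $O(mn)$ time, and Pearce and Kelly [15] gave a method that is fast in practice. Ajwani, Friedrich and Meyer [1] obtained $O(n^{2.75})$ time, which Haeupler et al. [10] improved to $O(n^{2.5})$. The algorithm of [1] swaps each pair of nodes at most once and so has total cost $O(n^2)$. We know of no better published bound on the cost, even for $m=O(n)$. Katriel [12] showed that *local* algorithms for this problem need $\Omega(n^2)$ time already on sparse graphs.

Faster algorithms give up the bijection and use ordered lists or larger labels. They run in $O(n^2\log n)$ [3], expected $\tilde O(m\sqrt n)$ [4] and expected $\tilde O(m^{4/3})$ time [5]. Cycle detection alone is possible in $m^{1+o(1)}$ time [8].

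For unrestricted algorithms, Ramalingam and Reps [16] proved a lower bound of $\Omega(n\log n)$. The $\Omega(n\log^3 n)$ bound of Bulánek, Koucký and Saks [7] for deterministic labeling of $n$ items with $n$ labels also carries over, by joining each new item to its two neighbors. Ajwani et al. [1] asked how the gap between the lower and upper bounds can be closed. We attack it from both sides for the number of rank changes.

- There is a randomized algorithm with expected total cost $O(n^{1.5}\log^7 n)$ on every insertion sequence that is fixed in advance (Theorem 12).
- Every deterministic algorithm has total cost $\Omega(n^{1.5})$ on some sequence. Given $\sigma\le n/16-1$ spare ranks, it still has cost $\Omega(n^{1.5}/\sqrt{\sigma+1})$. The same holds for randomized algorithms if the adversary sees the order (Theorem 14).

The two results have the same exponent but concern different adversaries. Section 7 says what remains open.

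The difficulty for an algorithm is that moving one node shifts all nodes that it passes. Empty cells would absorb the shift, but there are none. We therefore use nodes in their place. We show that a little information about the future guarantees one of two things for each region of the order. Either many nodes can be put anywhere inside the region, or no node ever has to cross it again. This information has only $\tilde O(\sqrt n)$ bits, and we can afford to guess them.

Section 2 describes the algorithm with this information given as advice. Section 3 proves it correct and Section 4 bounds its cost. Section 5 removes the advice, and Section 6 proves the lower bound.

## 2 Algorithm

We write $u\rightsquigarrow v$ if $v$ is reachable from $u$ in the current graph. Then $u$ is an *ancestor* of $v$, and $v$ is a *descendant* of $u$. They are *proper* if $u\ne v$. A function $f$ on $V$ is *monotone* if $u\rightsquigarrow v$ implies $f(u)\le f(v)$. Step $t\ge1$ is the insertion of the $t$-th edge, and step $0$ is the initialization.

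Assume $n\ge4$. Let $B$ be the power of two with $\sqrt n\le B<2\sqrt n$, and let $L:=1+\log_2B$. Fix a topological order $T^*$ of the final graph and put
$$\beta(v):=\lceil T^*(v)/B\rceil\in[1..B].$$
The function $\beta$ is monotone at all times and takes each value at most $B$ times. The algorithm does not know it.

**Stations.** We use a complete binary tree of real intervals with root $[1,B]$. An interval $[i,j]$ with $i<j$ and midpoint $c$ has the children $[i,c-\frac12]$ and $[c+\frac12,j]$. The tree has $L$ levels, and *interval* always means a member of this tree. For $J=[i,j]$ we put
$$|J|:=j-i+1,\qquad J^-:=i-\tfrac12,\qquad J^+:=j+\tfrac12 .$$

The numbers $1,1\frac12,2,\dots,B$ are called *stations*. Each station $c$ is the midpoint of exactly one interval $I(c)$, whose depth we call the depth of $c$. If $J^-$ or $J^+$ is a station, it is the midpoint of an interval properly containing $J$.

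For stations $x\le y$, let $\operatorname{top}(x,y)$ be the midpoint of the smallest interval containing $[x,y]$, as in an interval tree. It is the unique station of least depth in $[x,y]$. This has two consequences.

- If $[x,y]$ shrinks, its top either stays or becomes deeper. It stays whenever it is still in the range.
- The top is nondecreasing in $x$ and in $y$. Otherwise two different tops would both lie in both ranges.

**Windows.** Each node $v$ has a *window* $[a(v),b(v)]$ with integer ends, initially $[1,B]$. It records what is known about $\beta(v)$. The *home* of $v$ is
$$h(v):=\operatorname{top}(a(v),b(v)).$$
To *propagate* means to replace each $a(v)$ by the maximum of $a$ over the ancestors of $v$, and each $b(v)$ by the minimum of $b$ over its descendants. Windows change only in lines 1–4 of Figure 1.

**Zones.** An interval is first *unborn*, then *alive*, then *dead*. The root is born in step $0$, and the children of an interval are born when it dies. At the birth of $J$, the advice names a set $N(J)$ of nodes and the step in which $J$ will die. This may be the current step, or never. The root always dies in step $0$.

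The intervals alive at the end of a step are called *zones*. They are disjoint. Every station either lies in a zone or is the midpoint of a dead interval, but not both. The nodes in $N(J)$ are the *fillers* of the zone $J$.

**Positions.** For every node $v$ we define
$$\begin{aligned}
p(v)&:=\max\{J^+: J\text{ is alive or dead, and }N(J)\text{ contains an ancestor of }v\},\\
q(v)&:=\min\{J^-: J\text{ is a zone, and }N(J)\text{ contains a proper descendant of }v\},\\
\ell(v)&:=\max\{a(v),p(v)\},
\end{aligned}$$
with $\max\emptyset=0$ and $\min\emptyset=\infty$.

At the end of the step in which an interval $[i,j]$ dies, every node $y$ with $\ell(y)<i$ receives a permanent *mark* $j$. Let $r(v)$ be the minimum of $b(v)$ and all marks on descendants of $v$. Finally, put
$$g(v):=\operatorname{top}\bigl(a(v),\min\{r(v),q(v)\}\bigr),\qquad s(v):=\max\{g(v),p(v)\}.$$
A node that is not a filler is stored at station $s(v)$.

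```
INSERT(u, v)
 1  add the edge (u, v) and propagate
 2  while some node x has in its window a non-integer station c such that
       at least B ancestors, or at least B descendants, of x have home c
 3      ask the advice whether β(x) < c
 4      set b(x) := c − 1/2 if so, and a(x) := c + 1/2 if not; propagate
 5  let intervals die and be born as advised; recompute p, q, ℓ, r, g, s
 6  if an interval died
 7      then rebuild the array
 8      else for each non-filler x whose bucket has changed: TRANSFER(x)
 9           while a bucket holds nodes x ⇝ y with y before x: swap x and y
```

Figure 1: The algorithm with advice. Step 0 executes lines 5–7.

### 2.1 Data structure

The order is an array of $n$ cells, divided into contiguous *groups* of two kinds.

- The *bucket* $(c,c')$ holds the non-fillers $v$ with $s(v)=c$ and $h(v)=c'$, in topological order.
- Each integer station in a zone has a *gap*, which holds some of the fillers of that zone.

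The groups are arranged by increasing station. At each station the gap comes first, if there is one, followed by the buckets in increasing order of $c'$. A zone $J$ will have exactly $4L|J|$ fillers. Rebuilding creates this layout from scratch, with $4L$ fillers in every gap.

We describe TRANSFER$(x)$ for a move to the right. A move to the left is its mirror image. The *route* consists of the old bucket of $x$ and all groups strictly between its old and its new bucket. We take $x$ out, which leaves an empty cell, and go along the route.

- At a bucket, we move its rightmost node into the empty cell, unless no node of the bucket lies to the right of that cell.
- At the first gap of a zone on the route, we fill the empty cell with the rightmost filler of the *last* gap of that zone on the route. This filler joins the first gap. We continue behind the last gap, skipping everything in between.

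In the end we put $x$ into the empty cell. The nodes moved so far are said to be moved *individually*.

Afterwards we rebalance the gaps, as is done with empty cells in list labeling [11]. Every interval $I$ contained in a zone counts the transfers that change the size of a gap in $I$. When the count reaches $|I|$, we *spread* $I$. That is, we redistribute the fillers in its gaps so that the gap sizes differ by at most one, and shift the buckets in between without reordering them. This resets the counters of all intervals contained in $I$. Rebuilding resets all counters.

### 2.2 The advice

The questions in line 3 are answered truthfully. This determines all windows at all times, independently of zones and fillers.

We choose the sets $N(J)$ and the times of death one interval at a time. The intervals are taken by decreasing right end, and among equal right ends by decreasing length. Thus $J'$ *precedes* $J$ if and only if $J'$ properly contains $J$ or lies to the right of $J$. In particular, we know the step in which $J$ is born when its turn comes. Intervals that are never born are skipped.

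Let $J=[i,j]$. For each step $t$ from its birth on, let $X_t(J)$ be the set of nodes $v$ such that, at the end of step $t$,

1. $a(v)<i$ and $\beta(v)>j$, and
2. no ancestor of $v$ lies in $N(J')$ for an interval $J'$ that precedes $J$ and has been born.

Let $Y_t(J)$ be the set of nodes in $X_t(J)$ with no proper ancestor in $X_t(J)$.

Both sets shrink as $t$ grows. This is clear for $X_t(J)$. Now suppose that $v\in Y_{t+1}(J)$ had a proper ancestor $u\in X_t(J)$ at time $t$. Then $\beta(u)>j$, and at time $t+1$ the node $u$ inherits the other conditions from $v$. So $u\in X_{t+1}(J)$, a contradiction.

The interval $J$ dies in the first step $t$ with $|Y_t(J)|<4L|J|$. We choose $N(J)$ as follows.

- If $J$ dies in the step $t$ of its birth, then $N(J):=Y_t(J)$.
- If $J$ dies in a later step $t$, then $N(J)$ is a set of $4L|J|$ nodes with $Y_t(J)\subseteq N(J)\subseteq Y_{t-1}(J)$.
- If $J$ never dies, then $N(J)$ is a set of $4L|J|$ nodes of $Y_m(J)$.

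The root has $X_0=\emptyset$ and dies at once. In all cases,
$$N(J)\subseteq Y_t(J)\ \text{ while $J$ is a zone},\qquad N(J)\supseteq Y_t(J)\ \text{ in the step in which $J$ dies}.\tag{1}$$
Sections 3 and 4 assume this advice. Unless stated otherwise, all values refer to the end of a step.

## 3 Correctness

**Theorem 1.** *After every step, the array is a topological order of the current graph.*

*Proof.* By Lemma 3(a), no node is a filler of two zones. By Lemma 4, every other node has a well-defined bucket. By Lemma 5, no gap is ever empty, so all transfers can be carried out. The loop in line 9 terminates, as shown in the proof of Lemma 11. Hence the array has the layout of Section 2.1.

Let $u\rightsquigarrow v$ with $u\neq v$. We check that $u$ comes before $v$.

- Suppose neither is a filler. Since $s$ and $h$ are monotone (Lemmas 2 and 4), $u$ is in an earlier bucket than $v$ or in the same one. Each bucket is topologically ordered.
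- If only $u$ is a filler, of the zone $J$, then $s(v)\ge p(v)\ge J^+$.
- If only $v$ is a filler, of the zone $J$, then $s(u)\le q(u)\le J^-$ by Lemma 4.
- If $u$ and $v$ are fillers of $J$ and $J'$, then $J^+\le\ell(u)\le J'^-$ by Lemma 3(a). So $J$ lies to the left of $J'$. □

**Lemma 2.** *The functions $a,b,h$ are monotone, and $a(v)\le\beta(v)\le b(v)$. Every change makes $h(v)$ deeper. Moreover:*

*(a) For each station $c$ in its window, $v$ has at most $B$ ancestors and at most $B$ descendants with home $c$.*

*(b) The node $v$ has at most $LB$ ancestors $u$ with $h(u)\ge a(v)$.*

*Proof.* The first claims follow from truthful answers, propagation and the properties of $\operatorname{top}$. For a non-integer $c$, part (a) holds because the loop in line 2 has ended. For an integer $c$, every node $u$ with home $c$ has $\beta(u)=c$, and there are at most $B$ such nodes.

For $u$ as in (b) we have $a(u)\le a(v)\le h(u)\le b(u)\le b(v)$. So $h(u)$ lies in the window of $v$. Also, $I(h(u))$ contains the window of $u$ and hence $a(v)$. This leaves at most $L$ values for $h(u)$, and (a) applies to each. □

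**Lemma 3.**

*(a) Let $w$ be a filler of the zone $J$. Then $a(w)\le J^-$, every proper ancestor $u$ of $w$ has $\ell(u)\le J^-$, and $w$ is a filler of no other zone.*

*(b) Let $K=[i,j]$ be dead and $\beta(v)>j$. Then $a(v)\ge i$ or $p(v)\ge K^+$.*

*Proof.* (a) By (1), $w\in Y_t(J)$. Hence $a(u)\le a(w)\le J^-$.

Suppose $p(u)>J^-$. Then $u$ has an ancestor $x\in N(J')$, where $J'$ has been born and does not lie to the left of $J$. The proper subintervals of $J$ are unborn, and $J'$ cannot precede $J$ because $w\in X_t(J)$. So $J'=J$. But then $x\in X_t(J)$ is a proper ancestor of $w$, contradicting $w\in Y_t(J)$.

Finally, of two zones one precedes the other. By condition 2, a filler of the preceding zone is not in the set $X_t$ of the other.

(b) Since $a$ and $p$ never decrease, it suffices to consider the step $t$ in which $K$ dies. Assume $a(v)<i$. If $v$ violates condition 2 for $K$, then $p(v)\ge J'^+\ge K^+$ for some $J'$ preceding $K$. Otherwise $v\in X_t(K)$. Then $v$ has an ancestor in $Y_t(K)\subseteq N(K)$, and again $p(v)\ge K^+$. □

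**Lemma 4.** *The range $[\ell(v),r(v)]$ only shrinks over time, lies in the window of $v$, and contains $\beta(v)$. The function $s$ is well defined and monotone, and*
$$\ell(v)\le s(v)\le\min\{r(v),q(v)\}.$$
*At most $L$ buckets are ever used at each station.*

*Proof.* The first two claims are immediate from the definitions. Every $w\in N(J)$ has $\beta(w)>J^+$, so $\ell(v)\le\beta(v)$. By Lemma 3(b), a node $y$ with mark $j$ has $\beta(y)\le j$, so $\beta(v)\le r(v)$. By Lemma 3(a), $\ell(v)\le q(v)$.

Thus $a(v)$ and $p(v)$ are both at most $\min\{r(v),q(v)\}$. This shows that $g(v)$ is defined and gives the bounds on $s(v)$. The functions $a,p,q,r$ are monotone, and hence so are $g$ and $s$. Finally, $s(v)\in[a(v),b(v)]\subseteq I(h(v))$, and at most $L$ intervals contain a given station. □

**Lemma 5.** *Between transfers, every gap holds at least $4$ and at most $8L$ fillers.*

*Proof.* For an interval $I$ contained in a zone, let $\varphi(I)$ be the average size of its gaps. For the zone itself, $\varphi=4L$.

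Let $I'$ be a child of $I$. When the counter of $I$ was last reset, we had $|\varphi(I')-\varphi(I)|\le1$. Since then at most $|I|$ transfers have changed a gap in $I$. Each changed the number of fillers in $I$, and the number in $I'$, by at most one. Spreading a proper subinterval of $I$ changes neither number. Therefore $|\varphi(I')-\varphi(I)|\le1+1+2=4$. A single gap is at most $L-1$ levels below its zone. □

## 4 Number of rank changes

**Theorem 6.** *With the advice of Section 2.2, the total cost is $O(n^{1.5}\log^7n)$.*

*Proof.* There are fewer than $2B$ intervals, so rebuilding costs $O(nB)$ in total. By Lemma 10 there are $O(nL^5)$ transfers. By Lemma 9, each moves $O(L^2)$ nodes individually and has amortized spreading cost $O(L^2B)$. By Lemma 11, line 9 then makes $O(nL^7B)$ swaps. The sum is $O(nBL^7)$. □

**Lemma 7.** *The range $[\ell(v),r(v)]$ meets at most $2L$ dead intervals and at most $4L$ zones.*

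*Proof.* Let $K=[i,j]$ be a dead interval that meets the range. If $\ell(v)\ge i$, then $K$ contains $\ell(v)$. Otherwise $v$ received the mark $j$ when $K$ died. Then $r(v)\le j$, and $K$ contains $r(v)$. At most $2L$ intervals contain one of these two points. Every zone that meets the range is a child of such a $K$. □

**Lemma 8.** *Let $I$ be an interval contained in a zone. If $s(v)\in I$, then $\beta(v)\in I$.*

*Proof.* If $p(v)$ or $q(v)$ is a station, then it is the midpoint of an interval that properly contains a born interval. That interval is dead, so the station lies in no zone. Hence $s(v)=g(v)$, and
$$[a(v),\min\{r(v),q(v)\}]\subseteq I(g(v))\subseteq I.$$
Since $q(v)\notin I$, the minimum is $r(v)$. Now $a(v)\le\beta(v)\le r(v)$ gives the claim. □

**Lemma 9.** *A transfer moves $O(L^2)$ nodes individually. Spreading costs $O(L^2B)$ per transfer, amortized.*

*Proof.* Transfers occur only in steps that leave the zones unchanged. By Lemma 4, the old and the new station of the transferred node $x$ both lie in its old range $[\ell(x),r(x)]$. By Lemma 7, the route meets at most $2L$ stations outside zones and at most $4L$ zones.

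Only two stations have buckets between consecutive gaps of a zone. So in each zone we move at most one filler and visit the buckets of at most four stations. With at most $L$ buckets per station, this proves the first claim.

A node in a bucket of $I$ is there according to its old or its new station. In both cases its value of $\beta$ lies in $I$, by Lemma 8. With Lemma 5, spreading $I$ therefore moves at most $|I|(B+8L)$ nodes. This is $O(B)$ per increment of its counter. A transfer changes at most two gaps per zone, so it increments at most $4L\cdot2L$ counters. □

**Lemma 10.** *There are $O(nL^5)$ transfers.*

*Proof.* A transfer of $v$ requires a change of $h(v)$, a change of $g(v)$, or a change of $s(v)$ while $g(v)$ stays. The homes change at most $nL$ times.

*Changes of $g$.* Say that $v$ is *released* in a step if a zone $J$ dies in that step and $q(v)=J^-<h(v)$ held before it. Then $v$ was an ancestor of a filler $w$ of $J$, and $h(v)>J^-\ge a(w)$. By Lemma 2(b), each $w\in N(J)$ accounts for at most $LB$ releases. Since
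$$\sum_J|N(J)|\le4L\sum_J|J|=4L^2B,\tag{2}$$
there are $O(L^3B^2)=O(nL^3)$ releases.

We claim that in a step without a release of $v$, the station $g(v)$ stays or becomes deeper. If $q(v)$ does not increase, the range defining $g(v)$ shrinks and the claim follows. If $q(v)$ increases, the zone that defined it has died, so $h(v)\le q(v)$ held before the step. In terms of the old values there are two cases.

- If $r(v)<h(v)$, then $g(v)$ was the top of $[a(v),r(v)]$, which contains the new range.
- If $r(v)\ge h(v)$, then $g(v)=h(v)$ was the top of the whole window, which contains the new range.

This proves the claim. Hence $g$ changes at most $L$ times per node and $L$ times per release, which is $O(nL^4)$ in total.

*The remaining transfers.* Here $p(v)$ rises to a value $J^+>g(v)$ in a step without deaths. The interval $J$ is not the root, whose set $N$ is empty. Its parent $K=[i,j]$ died in an earlier step.

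We show that $K$ contains $\beta(v)$ or $g(v)$. Suppose $\beta(v)\notin K$. Since $\beta(v)>J^+$, we have $\beta(v)>j$. Before the step we had $p(v)<J^+\le K^+$, so Lemma 3(b) gives $a(v)\ge i$. Thus $i\le a(v)\le g(v)<K^+$, that is, $g(v)\in K$.

While $g(v)$ stays constant, there are therefore at most $2L$ choices for $K$ and $4L$ for $J$. Each $J$ occurs at most once because $p(v)$ never decreases. This gives $O(nL^5)$ transfers. □

**Lemma 11.** *If the transfers make $\mu$ individual moves in total, then line 9 makes at most $2B(\mu+nL)$ swaps.*

*Proof.* Call $(x,y)$ an *inversion* if $x\rightsquigarrow y$ and $y$ comes before $x$. Swapping such a pair reduces the number of inversions. To see this, let $z$ lie between the two nodes. A new inversion $(z,x)$ replaces the old inversion $(z,y)$, and a new inversion $(y,z)$ replaces the old inversion $(x,z)$. It therefore suffices to count the inversions inside buckets at the start of line 9.

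The array was a topological order before the step, and spreading does not reorder non-fillers. So for each such inversion, either one of its nodes was moved individually, or $x\rightsquigarrow y$ became true in this step. Nodes in a bucket share their home. By Lemma 2(a), each is related to at most $2B$ others in the bucket. This gives at most $2B\mu$ inversions of the first kind.

A pair is of the second kind at most once. Let $c$ be its common home at that time, and let $t$ be the last step after which both nodes have home $c$. For one of the two nodes, say $z$, this is the last step after which it has home $c$. Charge the pair to $(z,c)$. By Lemma 2(a) at time $t$, each $(z,c)$ is charged at most $2B$ times. Every node has at most $L$ homes. □

## 5 Removing the advice

We treat the possible advice strings as experts and follow one of them at a time. This way of combining online algorithms is due to Blum and Burch [6]; see also Mikkelsen [14]. We use the resampling rule of Geulen, Vöcking and Winkler [9].

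**Theorem 12.** *There is a randomized online algorithm without advice that always maintains a topological order $T:V\to[1..n]$ and has expected total cost $O(n^{1.5}\log^7n)$ on every fixed insertion sequence.*

*Proof.* By Lemma 13, the advice fits into $\lambda=O(\sqrt n\log^3n)$ bits, where $\lambda$ depends only on $n$. We simulate the algorithm for each of the $2^\lambda$ strings $e$, starting from a common order. A simulation *fails* as soon as it cannot execute an instruction or ends a step without a valid order.

Give $e$ the weight $w(e)=0$ if it has failed. Otherwise let $w(e)=2^{-C(e)/n}$, where $C(e)$ is its cost so far. Let $W$ be the total weight. Initially $W=2^\lambda$. The correct advice never fails and has cost at most $\Lambda=O(n^{1.5}\log^7n)$ by Theorem 6. So $W\ge2^{-\Lambda/n}$ at all times.

We start with a uniformly random string and always output the order of the current string $e$. When a step changes the weights from $w$ to $w'$, we keep $e$ with probability $w'(e)/w(e)$. Otherwise we draw a new string with probabilities proportional to $w'$. By induction, the current string is $e$ with probability $w(e)/W$, because
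$$\frac{w'(e)}{W}+\Bigl(1-\frac{W'}{W}\Bigr)\frac{w'(e)}{W'}=\frac{w'(e)}{W'}.$$
In particular, we never output the order of a failed simulation.

A step in which we draw anew costs at most $n$. If we keep $e$, we pay its cost $c\le n$ for that step, and
$$c\le2n\,(1-2^{-c/n})=2n\bigl(1-w'(e)/w(e)\bigr).$$
Hence the expected cost of the step is at most $3n(1-W'/W)\le3n\ln(W/W')$. Summing over all steps gives at most $3\ln2\cdot(n\lambda+\Lambda)$. □

**Lemma 13.** *The advice can be encoded in $O(\sqrt n\log^3n)$ bits.*

*Proof.* There are fewer than $2B$ times of death. Each takes $O(\log n)$ bits, since $m\le n^2$. By (2), the sets $N(J)$ take $O(BL^2\log n)$ bits.

Each question in line 3 shrinks a window, so there are at most $nB$ questions. Call an answer *surprising* if

- $\beta(x)<c$ and at least $B$ ancestors of $x$ have home $c$, or
- $\beta(x)>c$ and at least $B$ descendants of $x$ have home $c$.

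After propagation, a surprising answer has removed $c$ from the windows of these $B$ nodes, and their homes have become deeper. So at most $nL/B\le BL$ answers are surprising.

We list these answers with the serial numbers of their questions, using $O(BL\log n)$ bits. For every question, at most one of the two possible answers is not surprising. The list therefore determines all answers. □

## 6 Lower bound

We prove the lower bound in a more generous model, in which $T$ is an injection into $[1..n+\sigma]$. The original problem is the case $\sigma=0$.

**Theorem 14.** *Let $m\ge2n$ and $0\le\sigma\le n/16-1$. An adversary that sees $T$ can force every algorithm to pay*
$$\Omega\Bigl(\min\Bigl\{m,\ \frac{n^{1.5}}{\sqrt{\sigma+1}}\Bigr\}\Bigr)$$
*using at most $m$ insertions. In particular, for every deterministic algorithm there is a fixed sequence with this cost.*

*Proof.* Put
$$k:=\Bigl\lfloor\frac n{2\sigma+2}\Bigr\rfloor\ge8,\qquad R:=\min\Bigl\{\Bigl\lfloor\frac m{2n}\Bigr\rfloor,\Bigl\lfloor\frac{\sqrt k}2\Bigr\rfloor\Bigr\}\ge1 .$$

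*The initial graph.* We build $2\sigma+2$ gadgets. Each has a path consisting of a start node, $R$ *blocks* of $2R$ nodes each, and an end node. It also has $\lfloor k/4\rfloor$ *free* nodes, each with an edge from the start node and an edge to the end node. A gadget uses at most $k/2+2+k/4\le k$ nodes. We concatenate all these paths and append the unused nodes to form a single path.

*The strategy.* Each gadget goes through its blocks from last to first. When a block becomes current, all free nodes of the gadget that have not been pinned become *open*. When no open node is left, the gadget proceeds to the preceding block. After its first block it is *finished*.

The *span* of a block is the range of ranks from its first to its last node. Spans of different blocks are disjoint, and only $\sigma$ ranks are unused. So as long as more than $\sigma$ gadgets are unfinished, one of them has no unused rank in the span of its current block. The adversary picks such a gadget. Let $f$ be the first node of its current block, and let $y\to z$ be the middle edge of that block.

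- **Push.** If some open node $x$ comes after $f$, insert $(x,f)$.
- **Pin.** Otherwise take any open node $x$, and insert $(y,x)$ and $(x,z)$.

In both cases $x$ is no longer open. The earlier edges out of $x$ lead to path nodes behind the current block, so the graph stays acyclic.

There are at most $n/4$ free nodes, and each receives at most $R+3\le4R$ edges. So at most $n+nR\le m$ edges are inserted.

*The cost.* A push violates the current order and costs at least one.

Just before a pin, all open nodes of the gadget come before $f$. So do all nodes already pushed for this block. Nodes pinned in other blocks and free nodes of other gadgets are kept outside the span by their edges. Hence every rank in the span is held by a node of the block or by a node pinned between $y$ and $z$.

For $u$ in the first half of the block and $u'$ in the second half, $T(u')-T(u)-1$ therefore equals the number of nodes that lie strictly between $u$ and $u'$ on directed paths. The pin increases this number. So one node of every such pair changes its rank, and the pin costs at least $R$.

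In a finished gadget, every free node was pinned once or pushed $R$ times. At least $\sigma+2$ gadgets finish. The total cost is thus at least $(\sigma+2)\lfloor k/4\rfloor R=\Omega(nR)$, which is the claimed bound. □

## 7 Discussion

Every fixed insertion sequence can be served with $\tilde O(n^{1.5})$ expected rank changes. Deterministic algorithms need $\Omega(n^{1.5})$, and their cost stays polynomially above $n$ even with $n^{1-\varepsilon}$ spare ranks.

These results do not give a tight bound in either model. We do not know whether a deterministic algorithm can achieve $\tilde O(n^{1.5})$, or whether a randomized one can achieve $n^{1+o(1)}$ on fixed sequences.

They also leave the running time open. For $\sigma=0$, forcing cost $\Omega(n^{1.5})$ in Theorem 14 may take $\Theta(n^{1.5})$ edges, so the theorem does not improve on the trivial $\Omega(m)$ time bound. The algorithm of Section 2 runs in polynomial time once it has its advice, but Section 5 simulates exponentially many advice strings. It remains open whether the bijection can be maintained in $\tilde O(m+n^{1.5})$ time.
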